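\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\dm}{\mathbf d_m}
\newcommand{\dK}{\mathbf d_{\mathbf K}}
\newcommand{\dTV}{\mathbf d_{\mathbf{TV}}}
\newcommand{\CP}{\operatorname{CP}}
\newcommand{\dom}{\operatorname{dom}}
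\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nK}[1]{\|#1\|_{\mathrm K}}

\title{Uniform Poisson process approximation in Kolmogorov distance with applications to dependent rare events and U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point process is compared with the Poisson process of the same intensity through the joint distribution function of $m$ arbitrary linear statistics. The error is shown to be at most $Cm^2\rho\log(e/\rho)$, where $\rho$ is the $L^2$ operator norm of the discrepancy in a Palm coupling. The bound involves neither the expected number of points nor the statistics. For locally dependent summands, and for U-statistics of Poisson or binomial processes, the logarithm is removed and the optimal order is obtained. This extends the uniform compound Poisson theorem of Kolmogorov, Arak and Zaitsev to dependent variables, and it provides Stein magic factors for every jump distribution. The main tool is a factorization of the second differences of a compound Poisson distribution function. It also gives a short new proof in the independent case.
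\end{abstract}

\section{Introduction}

One of the most general approximation theorems for sums concerns rare events. Let $X_1,\dots,X_n$ be independent real random variables, each nonzero with probability at most $p$. Then the distribution function of their sum is within $Cp$ of that of the accompanying compound Poisson law. The constant $C$ is absolute: it depends neither on $n$ nor on the laws of the summands. Results of this kind go back to Kolmogorov \cite{Kol} and Le Cam \cite{LeCam}, who obtained fractional powers of $p$. The optimal order was proved by Zaitsev \cite{Z83} with Arak's method of triangular functions; see \cite{AZ}. Multivariate and point process versions are given in \cite{Z89,GZ}. All these results assume independence.

For dependent rare events the standard tool is the Chen--Stein method \cite{Chen,AGG,BHJ}. When events are merely counted, its error bound is the expected number of interacting pairs of events, multiplied by a \emph{magic factor} of order $1/\lambda$, where $\lambda$ is the expected number of events. The bound is therefore small whenever a typical event is unlikely to interact with another one. When the events carry weights, or when the whole point process is approximated, no such factor has been available in general. The aim of this paper is to supply it, and in this way to prove the uniform theorem for dependent variables.

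We describe the results informally. For a point process $\xi$ on a space $\Y$ and a function $\varphi:\Y\to\R^m$, write $\xi(\varphi)=\sum_{y\in\xi}\varphi(y)$. Let $\zeta$ be the Poisson process with the same intensity measure as $\xi$, and put
\[
\dm(\xi,\zeta)=\sup_{\varphi:\Y\to\R^m}\ \sup_{z\in\R^m}\big|\bP(\xi(\varphi)\le z)-\bP(\zeta(\varphi)\le z)\big|.
\]
Nothing but measurability is required of $\varphi$. The interactions within $\xi$ are recorded by a measure $\bB$ on $\Y\times\Y$, which says how the other points change when a point at a given location is prescribed. The known bounds for process approximation are multiples of the total mass of $\bB$. Theorem~\ref{thm:palm} replaces the total mass by the operator norm $\rho$ of $\bB$:
\[
\dm(\xi,\zeta)\le Cm^2\rho\log(e/\rho).
\]
If every point interacts with at most $p$ others on average, then $\rho\le p$, whereas the total mass is typically of order $\lambda p$. Theorems~\ref{thm:local} and~\ref{thm:U} give the optimal bound, of order $p$, for locally dependent summands and for U-statistics. The first of them contains Zaitsev's theorem as the case of an empty dependency graph.

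The closest earlier work on U-statistics is that of Decreusefond, Schulte and Th\"ale \cite{DST}. They bound the Kantorovich--Rubinstein distance between the point process of summands and a Poisson process, and deduce Poisson, compound Poisson and stable approximations. General bounds of this type, in terms of Palm couplings, are due to Barbour and Brown \cite{BB} and to Bobrowski, Schulte and Yogeshwaran \cite{BSY}. They all grow with $\lambda$, and in these metrics this is unavoidable. Magic factors are known for Wasserstein-type metrics, which concern Lipschitz functionals of the normalized configuration \cite{BB,CX}, and for the number of points \cite{BHJ}; see \cite{BMM,SST} for more recent results on the latter. For compound Poisson laws on the integers, the solution of the Stein equation of Barbour, Chen and Loh \cite{BCL} can be exponentially large in $\lambda$. Good bounds are known under monotonicity conditions on the jump distribution \cite{BCL,BX}, or with constants that depend on this distribution \cite{BU}; U-statistics with integer-valued kernels are treated in \cite{ER}. We know of no earlier bound for dependent summands that is uniform both in $\lambda$ and in the jump distribution.

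Our proof uses Barbour's generator approach \cite{Bar} with the Glauber dynamics, as in \cite{DST}. The new ingredient is Proposition~\ref{prop:factor}. It bounds the second difference of a compound Poisson distribution function, with steps $x$ and $x'$, by a product $V(x)V(x')$. The $L^2$ norm of $V$ with respect to the L\'evy measure is bounded by a constant depending only on $m$. No Fourier analysis or arithmetic structure enters its proof. Several of the auxiliary ideas are borrowed. Lemma~\ref{lem:level} is a one-sided Poisson version of the level-one inequality for Boolean functions \cite{Tal}. Controlling second-order coefficients by such inequalities on two independent halves is familiar from communication complexity \cite{GRT}. The dyadic matching of two measures comes from optimal transport \cite{DSS}. Smoothing, followed by reuse of a preliminary bound, is a standard device in normal approximation; see, for example, \cite{Bol}.

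Among the applications is a single estimate for sparse U-statistics that covers Poisson, compound Poisson, stable and Gaussian limits. In particular, we obtain rates for $\alpha$-stable limits of edge functionals of random geometric graphs for all $\alpha\in(0,2)$, while the method of \cite{DST} was confined to $\alpha<1$.

Section~\ref{sec:prel} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:stein} sets up the Stein argument, and Section~\ref{sec:magic} contains the estimates for compound Poisson laws. The main theorems are proved in Section~\ref{sec:proofs}. Applications, and examples showing how far the bounds can be improved, follow in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

The letter $C$ denotes absolute constants and $C_k$ constants depending only on $k$. Their values may change from line to line. We write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. Inequalities between vectors are coordinatewise.

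\subsection{Point processes}
Let $\Y$ be a Borel space and $\mathrm N_\Y$ the space of finite counting measures on it. Sums over $y\in\omega$ respect multiplicities. Throughout, $\xi$ is a point process on $\Y$ with finite intensity measure $\bL$, and $\zeta$ is a Poisson process with intensity measure $\bL$.

For a Poisson process $\eta$ on a Borel space $\X$ with $\sigma$-finite intensity measure $\bK$, and for measurable $g\ge0$, the multivariate Mecke formula \cite{LP} states that
\begin{equation}\label{eq:mecke}
\E\sum_{x\in\eta^k_{\ne}}g(x,\eta)=\int_{\X^k}\E g(x,\eta+\delta_x)\,\bK^k(\dd x).
\end{equation}
Here $\eta^k_{\ne}$ is the set of $k$-tuples of distinct points of $\eta$, and $\delta_x:=\delta_{x_1}+\dots+\delta_{x_k}$. For a binomial process $\beta_n$ of $n$ independent points with law $\bK_1$, the same formula holds with $\beta_{n-k}$ and $(n)_k\bK_1^k$ on the right-hand side.

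\subsection{Palm couplings}
The reduced Palm versions $\xi^y$ of $\xi$ are defined by
\[
\E\sum_{y\in\xi}g(y,\xi-\delta_y)=\int\E g(y,\xi^y)\,\bL(\dd y),\qquad g\ge0.
\]
A \emph{Palm coupling} is a family of couplings of $\xi$ and $\xi^y$ whose joint laws depend measurably on $y$. Its \emph{discrepancy measure} is
\[
\bB(\dd y,\dd y')=\bL(\dd y)\,\E|\xi^y-\xi|(\dd y'),
\]
where $|\cdot|$ is the variation of a signed measure.

For any measure $\bB$ on $\Y^2$, let $\|\bB\|_\bL$ be the least $\rho\in[0,\infty]$ such that
\begin{equation}\label{eq:norm}
\int u(y)v(y')\,\bB(\dd y,\dd y')\le\rho\,\|u\|_{L^2(\bL)}\|v\|_{L^2(\bL)}
\end{equation}
for all measurable $u,v\ge0$. The Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:schur}
\|\bB\|_\bL\le p\quad\text{if both marginals of $\bB$ are at most $p\bL$.}
\end{equation}

\subsection{Probability distances}
For a finite signed measure $a$ on $\R^m$, put $\|a\|=|a|(\R^m)$ and $\nK a=\sup_z|a((-\infty,z])|$. Then
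\begin{equation}\label{eq:conv}
\|a*b\|\le\|a\|\,\|b\|,\qquad\nK{a*b}\le\nK a\,\|b\|.
\end{equation}
The Kolmogorov distance $\dK$ of two random vectors is the norm $\nK\cdot$ of the difference of their laws. Thus $\dm(\xi,\zeta)=\sup_\varphi\dK(\xi(\varphi),\zeta(\varphi))$, the supremum being over measurable $\varphi:\Y\to\R^m$. The total variation distance $\dTV$ of two random elements is the largest difference of their probabilities of a measurable set.

For a finite measure $\Lambda$ on $\R^m$, the compound Poisson law $\CP(\Lambda)$ is the law of the sum of the points of a Poisson process with intensity measure $\Lambda$. We abbreviate $\Delta_x=\delta_x-\delta_0$ for $x\in\R^m$.

\subsection{A discrete gradient}
For $g:\mathrm N_\Y\to\R$ let $D_yg(\omega)=g(\omega+\delta_y)-g(\omega)$. Let $s\circ\chi$ be obtained from $\chi\in\mathrm N_\Y$ by keeping each point independently with probability $s$. Differentiating the polynomial $s\mapsto\E g(\omega+s\circ\chi)$ gives
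\begin{equation}\label{eq:thin}
g(\omega+\chi)-g(\omega)=\int_0^1\sum_{y\in\chi}\E D_yg\big(\omega+s\circ(\chi-\delta_y)\big)\,\dd s.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{General estimate}

\begin{theorem}\label{thm:palm}
Suppose that $\xi$ has a Palm coupling whose discrepancy measure satisfies $\|\bB\|_\bL\le\rho$, where $0<\rho\le1$. Then, for every $m\ge1$,
\[
\dm(\xi,\zeta)\le Cm^2\rho\log(e/\rho).
\]
\end{theorem}

If the coupling is monotone, meaning that $\xi^y\ge\xi$ for all $y$ or $\xi^y\le\xi$ for all $y$, then $\bB$ is, up to sign, the second factorial moment measure minus $\bL\otimes\bL$. In this case the bound is determined by the first two moment measures of $\xi$.

\subsection{Locally dependent summands}
Let $X_1,\dots,X_n$ be random vectors in $\R^m$ with a dependency graph on $[n]$. This means that the families indexed by two disjoint sets are independent whenever no edge joins the sets. Let $N_i$ and $N_i^2$ be the sets of vertices at distance at most one and at most two from $i$, respectively. Suppose that, for every $i$,
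\[
\sum_{j\in N_i^2}\bP(X_j\ne0)\le p_1,\qquad
\sum_{j\in N_i\setminus\{i\}}\bP(X_j\ne0\mid X_i)\le p_2\quad\text{a.s. on }\{X_i\ne0\}.
\]
These are versions, per summand, of the quantities $b_1$ and $b_2$ in \cite{AGG}.

\begin{theorem}\label{thm:local}
Let $Z$ have law $\CP(\Lambda)$, where $\Lambda=\sum_i\bP(X_i\in\cdot\,,X_i\ne0)$. Then
\[
\dK(X_1+\dots+X_n,Z)\le Cm^2(p_1+p_2).
\]
\end{theorem}

For independent summands one can take $p_1=\max_i\bP(X_i\ne0)$ and $p_2=0$. This recovers the results of \cite{Z83,Z89} on rare events, with an explicit polynomial dependence on the dimension.

\subsection{U-statistics}
Let $k\ge2$, and let $f:\dom f\to\Y$ be symmetric and measurable on a symmetric measurable set $\dom f\subset\X^k$. For a configuration $\eta$ on $\X$ put
\[
\xi(\eta)=\frac1{k!}\sum_{x\in\eta^k_{\ne}\cap\dom f}\delta_{f(x)}.
\]
The input is a Poisson process $\eta$ with intensity measure $\bK$, or a binomial process $\beta_n$ with $n\ge k$, in which case we set $\bK=n\bK_1$. We assume $0<\bK^k(\dom f)<\infty$. In both cases define
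\begin{align}
p&=\max_{1\le\ell\le k-1}\ \sup_{x\in\X^\ell}\bK^{k-\ell}\big(\{z:(x,z)\in\dom f\}\big),\label{eq:p}\\
\rho_*&=\sup_u\frac{\Var\sum_{y\in\xi(\eta)}u(y)}{\E\sum_{y\in\xi(\eta)}u(y)^2}-1.\notag
\end{align}
Here $\eta$ is Poisson with intensity measure $\bK$, and $u\ge0$ ranges over the bounded measurable functions for which the denominator is positive. The denominator is the corresponding variance for a Poisson process, so $\rho_*$ is the largest relative excess of variance. We shall see that $\rho_*\le2^kp$.

\begin{theorem}\label{thm:U}
Let $\xi=\xi(\eta)$ or $\xi=\xi(\beta_n)$, and let $m\ge1$.
\begin{enumerate}
\item[\rm(i)] If $0<\rho_*\le1$, then $\dm(\xi,\zeta)\le Cm^2\rho_*\log(e/\rho_*)$.
\item[\rm(ii)] In all cases, $\dm(\xi,\zeta)\le C_km^2p$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The number $p$ is the quantity $\hat r$ of \cite[Section 3.2]{DST}. In terms of it, the bound proved there for Poisson input is $2^{k+1}\bL(\Y)p$. Theorem~\ref{thm:U}(ii) thus gains the factor $1/\bL(\Y)$ for all linear statistics at once. Part (i) says that two moments suffice, with a constant that is also independent of $k$.

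(ii) The linear order in Theorems~\ref{thm:local} and~\ref{thm:U}(ii) is optimal, and the Kolmogorov distance cannot be replaced by the total variation distance. In Theorem~\ref{thm:palm}, a factor of at least $\sqrt{\log(1/\rho)}$ is necessary, and so is a factor of at least $\sqrt m$. All of this is shown in Section~\ref{sec:sharp}. We do not know the exact powers of $\log(1/\rho)$ and of $m$.
\end{remark}

\section{A Stein principle and the Glauber dynamics}\label{sec:stein}

The Mecke formula with $k=1$ characterizes the Poisson process. In all three theorems we express the failure of this formula as an average of discrete gradients.

\begin{definition}
A \emph{Palm expansion} of $\xi$ consists of a finite signed measure $\nu$ on a measurable space $\T$, points $y_t,y_t'\in\Y$, and finite point processes $\omega_t$. The points and the laws of the $\omega_t$ depend measurably on $t\in\T$. We require that
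\begin{equation}\label{eq:exp}
\E\sum_{y\in\xi}g(y,\xi-\delta_y)-\int\E g(y,\xi)\,\bL(\dd y)=\int_\T\E D_{y_t'}g(y_t,\omega_t)\,\nu(\dd t)
\end{equation}
for all bounded measurable $g$, where $D$ acts on the second argument. The \emph{discrepancy measure} of the expansion is the image of $|\nu|$ under $t\mapsto(y_t,y_t')$. The expansion is \emph{$\gamma$-local} if, for $|\nu|$-almost every $t$, there is a finite point process $\chi_t$, independent of $\xi$, with $\dTV(\omega_t,\xi+\chi_t)\le\gamma$.
\end{definition}

Every expansion is $1$-local. The main theorems are consequences of the following estimate, which is proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:core}
Suppose that $\xi$ has a $\gamma$-local Palm expansion whose discrepancy measure satisfies $\|\bB\|_\bL\le\rho$, where $0<\rho\le1$. Then
\[
\dm(\xi,\zeta)\le Cm^2\rho\,\big(1+\gamma\log(e/\rho)\big).
\]
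\end{proposition}

Fix a Palm expansion and a function $\varphi:\Y\to\R^m$. Let $\Lambda$ be the image of $\bL$ under $\varphi$, and let $\mu_r=\CP(r\Lambda)$. For $\omega\in\mathrm N_\Y$ and $\tau\in[0,1]$, let $\pi_\tau(\omega)$ be the law of $((1-\tau)\circ\omega)(\varphi)$. It is the convolution of the measures $\delta_0+(1-\tau)\Delta_{\varphi(y)}$ over $y\in\omega$.

In the Glauber dynamics of \cite[Section 5]{DST}, points die at rate one and are born with intensity $\bL$. If it starts from $\omega$, then $\pi_\tau(\omega)*\mu_\tau$ is the law of the statistic at time $-\log(1-\tau)$. We interpolate along this dynamics. Put
\[
R(\tau,r)=\int_\T\nK{\Delta_{\varphi(y_t)}*\Delta_{\varphi(y_t')}*\mu_r*\E\pi_\tau(\omega_t)}\,|\nu|(\dd t),
\qquad
c_{\tau,r}=\E\pi_\tau(\xi)*\mu_r-\mu_{1-\tau+r}.
\]

\begin{lemma}\label{lem:interp}
For $\tau\in[0,1]$ and $r>0$,
\[
\nK{c_{\tau,r}}\le\int_\tau^1R(s,r+s-\tau)\,\dd s.
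\]
\end{lemma}

\begin{proof}
In total variation norm,
\[
\frac{\dd}{\dd s}\pi_s(\omega)=-\sum_{y\in\omega}\Delta_{\varphi(y)}*\pi_s(\omega-\delta_y),\qquad
\frac{\dd}{\dd r}\mu_r=\int\Delta_{\varphi(y)}*\mu_r\,\bL(\dd y).
\]
The first derivative has norm at most $2\omega(\Y)$, so it may be interchanged with the expectation over $\xi$. Fix $z\in\R^m$. For $s\in[\tau,1]$ put
\begin{align*}
H(s)&=\big(\E\pi_s(\xi)*\mu_{r+s-\tau}\big)((-\infty,z]),\\
g_s(y,\omega)&=\big(\Delta_{\varphi(y)}*\mu_{r+s-\tau}*\pi_s(\omega)\big)((-\infty,z]).
\end{align*}
Then $-H'(s)$ is the left-hand side of \eqref{eq:exp} with $g=g_s$. Moreover,
\[
\pi_s(\omega+\delta_{y'})-\pi_s(\omega)=(1-s)\,\Delta_{\varphi(y')}*\pi_s(\omega).
\]
Hence \eqref{eq:exp} gives $|H'(s)|\le R(s,r+s-\tau)$. Since $\pi_1(\omega)=\delta_0$, we have $H(\tau)-H(1)=c_{\tau,r}((-\infty,z])$, and the claim follows.
\end{proof}

\section{Magic factors for compound Poisson laws}\label{sec:magic}

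Adding a point to a Poisson process can greatly increase the probability of a small event. The next lemma shows that, on average, it cannot decrease it by much.

\begin{lemma}\label{lem:level}
Let $\Pi$ be a Poisson process with finite intensity measure $\Lambda$. Let $F$ be a measurable functional with values in $[0,1]$ and $\E F(\Pi)=q>0$. Then the function $u(x)=(q-\E F(\Pi+\delta_x))_+$ satisfies
\[
\|u\|_{L^2(\Lambda)}\le q\sqrt{2\log(1/q)}.
\]
\end{lemma}

\begin{proof}
Write $v=\|u\|_{L^2(\Lambda)}$ and $X=\int u\,\dd\Lambda-\Pi(u)$, and assume $v>0$. The Mecke formula gives $\E[F(\Pi)X]=v^2$. Since $u\ge0$, we have for $s>0$
\[
\E e^{sX}=\exp\int(e^{-su}-1+su)\,\dd\Lambda\le e^{s^2v^2/2}.
\]
Jensen's inequality for the probability measure with density $F(\Pi)/q$ yields
\[
e^{sv^2/q}\le\E[F(\Pi)e^{sX}]/q\le e^{s^2v^2/2}/q.
\]
Now take $s=1/q$.
\end{proof}

The following factorization is the key to all our results.

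\begin{proposition}\label{prop:factor}
Let $\Lambda$ be a finite measure on $\R^m$ with finite support. There is a function $V_\Lambda:\supp\Lambda\to[0,\infty)$ with
\[
\int V_\Lambda^2\,\dd\Lambda\le Cm^{5/3}
\]
such that, for all $x,x'\in\supp\Lambda$ and all signed measures $c$ with $\|c\|\le2$,
\begin{equation}\label{eq:factor}
\nK{\Delta_x*\Delta_{x'}*\CP(\Lambda)*c}\le V_\Lambda(x)V_\Lambda(x')\,\nK c^{1/3}.
\end{equation}
\end{proposition}

Applying \eqref{eq:factor} to $c/\|c\|$ shows that, for every finite signed measure $c$,
\begin{equation}\label{eq:factor2}
\nK{\Delta_x*\Delta_{x'}*\CP(\Lambda)*c}\le V_\Lambda(x)V_\Lambda(x')\,\|c\|.
\end{equation}

\begin{proof}
Let $\mu=\CP(\Lambda/2)$, so that $\CP(\Lambda)=\mu*\mu$. We split $\Delta_x*\mu$ into pieces whose Kolmogorov norms decay geometrically, while their total variation norms grow slowly. In this proof $\|\cdot\|_2$ is the norm of $L^2(\Lambda/2)$.

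\emph{Step 1: quantile coordinates.} The measure $\mu$ is purely atomic, and $\delta_x*\mu\ll\mu$ for $x\in\supp\Lambda$. Let $F_1,\dots,F_m$ be its marginal distribution functions. To each atom $w$ of $\mu$ attach the box $\prod_j(F_j(w_j-),F_j(w_j)]\subset(0,1]^m$. These boxes are disjoint and have positive volume. Let $\lambda_w$ be the uniform distribution on the box of $w$, and put
\[
P=\sum_w\mu(\{w\})\lambda_w,\qquad P_x=\sum_w\mu(\{w-x\})\lambda_w.
\]
Both are probability measures, $P_x\ll P$, and the one-dimensional marginals of $P$ are uniform on $(0,1]$.

Let $\Phi$ map the box of $w$ to the point $w$. It sends $P_x-P$ to $\Delta_x*\mu$. On the union of the boxes, $\Phi(u)\le z$ holds if and only if $u_j\le F_j(z_j)$ for all $j$. Hence, for signed measures that are absolutely continuous with respect to $P$, taking the image under $\Phi$ increases neither $\|\cdot\|$ nor $\nK\cdot$.

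\emph{Step 2: deficits on dyadic cubes.} Let $\mathcal D_n$ be the partition of $(0,1]^m$ into $2^{nm}$ half-open cubes of side $2^{-n}$. For a cube $Q$ put $d_Q(x)=(P(Q)-P_x(Q))_+$. If $Z$ has law $\mu$, then $P(Q)=\E\lambda_Z(Q)$ and $P_x(Q)=\E\lambda_{Z+x}(Q)$. So Lemma~\ref{lem:level} gives
\[
\|d_Q\|_2\le P(Q)\sqrt{2\log(1/P(Q))},
\]
where the right-hand side is read as zero if $P(Q)=0$. The function $\sqrt{\log}$ is concave on $[1,\infty)$. By Jensen's inequality, any $M$ disjoint cubes with total $P$-measure $q>0$ therefore satisfy
\begin{equation}\label{eq:jensen}
\Big\|\sum_Qd_Q\Big\|_2\le q\sqrt{2\log(M/q)}.
\end{equation}

For $n\ge1$ define
\[
U_n(x)=\sum_{Q\in\mathcal D_n}d_Q(x),\qquad
W_n(x)=\sum_{j=1}^m\ \max_I\sum_{Q\in\mathcal D_n,\ Q\subset\{u_j\in I\}}d_Q(x),
\]
where $I$ runs through the $2^{n-1}$ dyadic intervals of length $2^{1-n}$. A slab $\{u_j\in I\}$ has $P$-measure $2^{1-n}$ and contains $2\cdot2^{n(m-1)}$ cubes of $\mathcal D_n$. Thus $M/q=2^{nm}$ in \eqref{eq:jensen}, both for a slab and for the whole cube. Put $h_n=\sqrt{2nm\log2}$. Bounding the square of a maximum by the sum of the squares, we obtain
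\begin{equation}\label{eq:UW}
\|U_n\|_2\le h_n,\qquad\|W_n\|_2\le m\,2^{(n-1)/2}\,2^{1-n}h_n=m\,2^{(1-n)/2}h_n.
\end{equation}

\emph{Step 3: matching within cubes.} Fix $x\in\supp\Lambda$ and $N\ge1$, and write $a=P_x-P$. For every dyadic cube $Q$ of generation at most $N$ we construct a signed measure $b_Q\ll P$. It has constant sign, is carried by $Q$, and has total mass $a(Q)$.

For $Q\in\mathcal D_N$ let $b_Q=a(Q)P(\cdot\mid Q)$, or $b_Q=0$ if $P(Q)=0$. For a larger cube, let $s_Q$ be the sum of $b_{Q'}$ over its $2^m$ children $Q'$. If $a(Q)\ge0$, let $b_Q$ be the multiple of the positive part of $s_Q$ that has mass $a(Q)$. If $a(Q)<0$, use the negative part in the same way. In both cases $s_Q-b_Q$ is carried by $Q$ and has total mass zero. Its negative part is dominated by that of $s_Q$, which has mass $\sum_{Q'}d_{Q'}(x)$. Consequently,
\begin{equation}\label{eq:cube}
\|s_Q-b_Q\|\le2\sum_{Q'}d_{Q'}(x),\qquad|(s_Q-b_Q)(A)|\le\sum_{Q'}d_{Q'}(x)\quad\text{for all Borel sets }A.
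\end{equation}

Put $a_n=\sum_{Q\in\mathcal D_{n-1}}(s_Q-b_Q)$ for $1\le n\le N$. Since $a$ has total mass zero, $b_{(0,1]^m}=0$, and the sum telescopes:
\[
a_1+\dots+a_N=\sum_{Q\in\mathcal D_N}a(Q)P(\cdot\mid Q).
\]
By martingale convergence, the right-hand side tends to $a$ in total variation as $N\to\infty$.

Consider an orthant $\{u\le v\}$. A cube of $\mathcal D_{n-1}$ that lies inside it, or is disjoint from it, contributes nothing to its $a_n$-measure. Every other cube lies in one of the $m$ slabs $\{u_j\in I_j\}$, where $I_j$ is the dyadic interval of length $2^{1-n}$ containing $v_j$. So \eqref{eq:cube} gives, for every $N$,
\begin{equation}\label{eq:pieces}
\|a_n\|\le2U_n(x),\qquad\nK{a_n}\le W_n(x).
\end{equation}
From now on we replace the $a_n$ by their images under $\Phi$. Then \eqref{eq:pieces} remains true, and $a_1+\dots+a_N$ tends to $\Delta_x*\mu$ in total variation.

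\emph{Step 4: convolution.} Let $a_l'$ be the pieces constructed from $x'$. By \eqref{eq:conv} and \eqref{eq:pieces}, $\nK{a_n*a_l'*c}$ is bounded by each of the three numbers
\[
4W_n(x)U_l(x'),\qquad4U_n(x)W_l(x'),\qquad4U_n(x)U_l(x')\nK c,
\]
and hence by their geometric mean. Summing over $n,l\le N$ and letting $N\to\infty$ proves \eqref{eq:factor} with
\[
V_\Lambda=2\sum_{n\ge1}(W_nU_n^2)^{1/3}.
\]
Finally, H\"older's inequality and \eqref{eq:UW} give
\[
\|V_\Lambda\|_2\le2\sum_{n\ge1}\|W_n\|_2^{1/3}\|U_n\|_2^{2/3}\le2m^{1/3}\sum_{n\ge1}2^{(1-n)/6}h_n\le Cm^{5/6}.\qedhere
\]
\end{proof}

We also need a smoothing inequality that does not refer to any scale. We use the Kolmogorov--Rogozin inequality \cite{Rog} in the following form. If $Y_1,\dots,Y_n$ are independent real random variables, and each falls into any closed interval of length $u>0$ with probability at most $1-q$, then their sum falls into any such interval with probability at most $C/\sqrt{nq}$.

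\begin{lemma}\label{lem:smooth}
Let $\Lambda$ be a finite measure and $\pi$ a probability measure on $\R^m$, and let $\mu_r=\CP(r\Lambda)$. For $0<\sigma\le1$,
\[
\nK{\pi-\mu_1}\le2\nK{(\pi-\mu_1)*\mu_\sigma}+Cm^{3/2}\sqrt\sigma.
\]
\end{lemma}

\begin{proof}
Let $Y$ and $Z$ have laws $\mu_\sigma$ and $\mu_1$. For each $j$ choose a shortest closed interval $[b_j,b_j+u_j]$ that contains $Y_j$ with probability at least $1-1/(4m)$. Then $Y$ lies in the box $[b,b+u]$ with probability at least $3/4$.

Suppose that $u_j>0$. Then no closed interval of length $u_j/2$ contains $Y_j$ with probability $1-1/(4m)$ or more. Moreover, $Z_j$ is the sum of $\lfloor1/\sigma\rfloor$ independent copies of $Y_j$ and an independent remainder. The Kolmogorov--Rogozin inequality gives
\[
\bP(v<Z_j\le v+u_j)\le C\sqrt{m\sigma},\qquad v\in\R.
\]
This is trivially true if $u_j=0$. Hence $\bP(Z\le z+u)-\bP(Z\le z)\le\kappa:=Cm^{3/2}\sqrt\sigma$ for all $z\in\R^m$.

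Let $G$ be the distribution function of $\pi-\mu_1$, let $D=\sup|G|$, and let $\epsilon>0$. Choose $z_0$ with $|G(z_0)|\ge D-\epsilon$. If $G(z_0)\ge0$, monotonicity of the two distribution functions gives $G\ge D-\epsilon-\kappa$ on $[z_0,z_0+u]$. Otherwise $-G\ge D-\epsilon-\kappa$ on $[z_0-u,z_0]$. Choose $z$ such that $z-[b,b+u]$ is the box in question. Then
\[
|\E G(z-Y)|\ge\tfrac34D-\tfrac14D-\epsilon-\kappa.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first prove Proposition~\ref{prop:core}, using Lemma~\ref{lem:interp} twice. The first application gives the bound with a logarithm. It shows that $\xi(\varphi)$ is itself close to a compound Poisson vector. For a local expansion, this vector supplies additional smoothing in the second application.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We may assume $\rho\le m^{-2}$, since otherwise the bound exceeds one. We may also assume that $\varphi$ takes finitely many values. Indeed, a general $\varphi$ is a pointwise limit of such functions $\varphi_n$. Then $\xi(\varphi_n)\to\xi(\varphi)$ and $\zeta(\varphi_n)\to\zeta(\varphi)$ almost surely, and $\dK$ is lower semicontinuous under convergence in distribution.

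By \eqref{eq:norm}, both $\varphi(y_t)$ and $\varphi(y_t')$ lie in $\supp\Lambda$ for $|\nu|$-almost every $t$. Proposition~\ref{prop:factor}, applied to $r\Lambda$, gives $\int V_{r\Lambda}^2\,\dd\Lambda\le Cm^{5/3}/r$. Hence \eqref{eq:norm} yields, for every $r>0$,
\begin{equation}\label{eq:eps}
\int_\T V_{r\Lambda}(\varphi(y_t))\,V_{r\Lambda}(\varphi(y_t'))\,|\nu|(\dd t)\le\frac\varepsilon r,\qquad\text{where }\varepsilon=Cm^{5/3}\rho.
\end{equation}
By \eqref{eq:factor2}, it follows that $R(\tau,r)\le\varepsilon/r$. Lemma~\ref{lem:interp} now gives
\begin{equation}\label{eq:first}
\nK{c_{\tau,r}}\le\varepsilon\log(1+1/r),\qquad\tau\in[0,1],\ r>0.
\end{equation}

Put $\sigma=\rho^2$, fix $\tau\in[0,1]$, and let $r=(\sigma+\tau)/2$. By locality, for almost every $t$,
\[
\E\pi_\tau(\omega_t)=\E\pi_\tau(\xi)*\kappa_t+e_t,
\]
where $\kappa_t=\E\pi_\tau(\chi_t)$ is a probability measure and $\|e_t\|\le2\gamma$. Since $1-\tau+2r=1+\sigma$, we obtain
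\[
\mu_{2r}*\E\pi_\tau(\omega_t)=\mu_{1+\sigma}*\kappa_t+\mu_r*(c_{\tau,r}*\kappa_t)+\mu_{2r}*e_t.
\]
Convolve with $\Delta_{\varphi(y_t)}*\Delta_{\varphi(y_t')}$. Use \eqref{eq:factor2} for the first and third terms. For the second use \eqref{eq:factor}, noting that $\|c_{\tau,r}*\kappa_t\|\le2$ and $\nK{c_{\tau,r}*\kappa_t}\le\nK{c_{\tau,r}}$. Together with \eqref{eq:eps}, \eqref{eq:first} and $r\ge\sigma/2$, this gives
\[
R(\tau,\sigma+\tau)\le\varepsilon+\frac{2\varepsilon}{\sigma+\tau}\Big(\big(\varepsilon\log(1+2/\sigma)\big)^{1/3}+\gamma\Big).
\]
A second application of Lemma~\ref{lem:interp} shows that
\[
\nK{c_{0,\sigma}}\le\varepsilon+C\varepsilon\log(e/\rho)\Big(\big(\varepsilon\log(e/\rho)\big)^{1/3}+\gamma\Big).
\]
As $\rho\le m^{-2}$, we have $\varepsilon\le C\rho^{1/6}$, so $\varepsilon^{1/3}\log^{4/3}(e/\rho)\le C$. Thus
\[
\nK{c_{0,\sigma}}\le C\varepsilon\big(1+\gamma\log(e/\rho)\big).
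\]
Finally, $c_{0,\sigma}=(\pi-\mu_1)*\mu_\sigma$, where $\pi$ is the law of $\xi(\varphi)$ and $\mu_1$ is the law of $\zeta(\varphi)$. Lemma~\ref{lem:smooth} completes the proof, because $m^{3/2}\sqrt\sigma\le m^2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:palm}]
In the coupling at $y$, let $\omega=\xi\wedge\xi^y$, $\chi^+=\xi^y-\omega$ and $\chi^-=\xi-\omega$. The left-hand side of \eqref{eq:exp} equals
\[
\int\E\big[g(y,\omega+\chi^+)-g(y,\omega)\big]-\E\big[g(y,\omega+\chi^-)-g(y,\omega)\big]\,\bL(\dd y).
\]
Apply \eqref{eq:thin} to both differences. This gives a Palm expansion on $\T=\Y\times\Y\times\mathrm N_\Y\times\{+,-\}$, in which $y_t$, $y_t'$ and $\omega_t$ are the first three coordinates of $t$. Since $\chi^++\chi^-=|\xi^y-\xi|$, its discrepancy measure is $\bB$. Now use Proposition~\ref{prop:core} with $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
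We may assume that $\rho:=p_1+p_2$ lies in $(0,1]$. Let $\Y=[n]\times(\R^m\setminus\{0\})$ and $Y_i=(i,X_i)$. For $A\subset[n]$ put
\[
\xi_A=\sum_{j\in A}\one(X_j\ne0)\,\delta_{Y_j}.
\]
Write $\xi=\xi_{[n]}$, and let $\bL_i$ be the intensity measure of $\xi_{\{i\}}$. Since $X_i$ is independent of $\xi_{N_i^c}$, the left-hand side of \eqref{eq:exp} is
\[
\sum_i\E\Big[\one(X_i\ne0)\big(g(Y_i,\xi_{[n]\setminus\{i\}})-g(Y_i,\xi_{N_i^c})\big)\Big]
-\sum_i\int\E\big[g(y,\xi)-g(y,\xi_{N_i^c})\big]\,\bL_i(\dd y).
\]
In each difference, add the missing indices $j\in N_i$ one at a time. This gives a Palm expansion with two kinds of components.
\begin{itemize}
\item For $j\in N_i\setminus\{i\}$, the pair $(y_t,y_t')$ is distributed according to the law of $(Y_i,Y_j)$ restricted to $\{X_i\ne0,X_j\ne0\}$. The process $\omega_t$ has the conditional law, given $(X_i,X_j)$, of $\xi_A$ for a fixed set $A\supset N_i^c$.
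\item For $j\in N_i$, the pair $(y_t,y_t')$ is weighted by $-\bL_i\otimes\bL_j$. The process $\omega_t$ has the conditional law, given $X_j$, of $\xi_A$ for a fixed set $A\supset N_i^c$.
\end{itemize}
The discrepancy measure is symmetric and its marginals are at most $\rho\bL$. By \eqref{eq:schur}, its norm is at most $\rho$.

To check locality, split $[n]$ into $I=N_i\cup N_j$, $S=(N_i^2\cup N_j^2)\setminus I$ and the remaining set $O$. Then $\xi_A=\xi_{A\cap I}+\xi_S+\xi_O$. No edge joins $S$ to $\{i,j\}$, so the conditional probability that $\xi_S\ne0$ is at most $2p_1$. No edge joins $O$ to $I$. So, under the conditioning, $\xi_O$ keeps its law and is independent of $\chi_t:=\xi_{A\cap I}$. Finally, $\dTV(\xi_O,\xi)\le2p_1$. Hence the expansion is $4p_1$-local.

Since $4p_1\log(e/\rho)\le4$, Proposition~\ref{prop:core} with $\varphi(i,x)=x$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
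\emph{Poisson input.} As in \cite[Section 6]{DST}, for $x\in\dom f$ write
\[
\xi(\eta+\delta_x)=\xi(\eta)+\hat\xi(x,\eta)+\delta_{f(x)},
\]
where $x_I=(x_i)_{i\in I}$ and
\[
\hat\xi(x,\eta)=\sum_{\emptyset\ne I\subsetneq[k]}\frac1{(k-|I|)!}\sum_{z\in\eta_{\ne}^{k-|I|}}\one\big((x_I,z)\in\dom f\big)\,\delta_{f(x_I,z)}.
\]
By \eqref{eq:mecke}, the left-hand side of \eqref{eq:exp} equals
\[
\frac1{k!}\int_{\dom f}\E\big[g(f(x),\xi(\eta)+\hat\xi(x,\eta))-g(f(x),\xi(\eta))\big]\,\bK^k(\dd x).
\]
Apply \eqref{eq:thin} to the difference, and then \eqref{eq:mecke} to the sum over $z$. We obtain an expansion indexed by $t=(I,x,z,s)$, with $y_t=f(x)$, $y_t'=f(x_I,z)$ and
\begin{align*}
\nu(\dd t)&=\frac{\one(x\in\dom f,\ (x_I,z)\in\dom f)}{k!\,(k-|I|)!}\,\bK^k(\dd x)\,\bK^{k-|I|}(\dd z)\,\dd s,\\
\omega_t&=\xi(\eta+\delta_z)+s\circ\big(\hat\xi(x,\eta+\delta_z)-\delta_{y_t'}\big).
\end{align*}

Let $\bB$ be its discrepancy measure. For $u\ge0$ and $x\in\X^\ell$ put
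\[
u_\ell(x)=\int\one((x,z)\in\dom f)\,u(f(x,z))\,\bK^{k-\ell}(\dd z).
\]
Then
\begin{equation}\label{eq:gram}
\int u(y)v(y')\,\bB(\dd y,\dd y')=\sum_{\ell=1}^{k-1}\frac1{\ell!\,((k-\ell)!)^2}\int u_\ell v_\ell\,\dd\bK^\ell.
\end{equation}
The Mecke formula also gives $\Var\xi(u)=\int u^2\,\dd\bL+\int u(y)u(y')\,\bB(\dd y,\dd y')$. Since \eqref{eq:gram} is a positive semidefinite form, the Cauchy--Schwarz inequality shows that $\|\bB\|_\bL=\rho_*$. Part (i) now follows from Proposition~\ref{prop:core} with $\gamma=1$.

The measure $\bB$ is symmetric, and its marginals are at most $2^kp\bL$. Thus $\rho_*\le2^kp$. Call the at most $2k-1$ points of $x$ and $z$ \emph{special}. Consider the event that some tuple in $\dom f$ contains both a special point and a point of $\eta$. Summing over subsets of the special points and using \eqref{eq:mecke}, we see that its probability is at most $4^kp$. Outside this event, $\omega_t=\xi(\eta)+\chi_t$, where $\chi_t=s\circ(\hat\xi(x,\delta_z)-\delta_{y_t'})$ is independent of $\eta$. The expansion is therefore $4^kp$-local. If $2^kp\le1$, Proposition~\ref{prop:core} with $\rho=2^kp$ gives (ii). Otherwise (ii) is trivial.

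\emph{Binomial input.} Write $\bL_\eta$ and $\bB_\eta$ for the measures of the Poisson case with $\bK=n\bK_1$. Then $\bL=\theta\bL_\eta$ with $\theta=(n)_k/n^k$. Let $\beta_{n-k}$ consist of the first $n-k$ points of $\beta_n$. The left-hand side of \eqref{eq:exp} is
\begin{multline*}
\frac{(n)_k}{k!}\int_{\dom f}\E\big[g(f(x),\xi(\beta_{n-k})+\hat\xi(x,\beta_{n-k}))-g(f(x),\xi(\beta_{n-k}))\big]\,\bK_1^k(\dd x)\\
-\int\E\big[g(y,\xi(\beta_n))-g(y,\xi(\beta_{n-k}))\big]\,\bL(\dd y).
\end{multline*}
We expand the first term as before. Since $(n)_k(n-k)_{k-|I|}\le\theta n^{2k-|I|}$, its discrepancy measure is at most $\theta\bB_\eta$, and so has norm at most $\rho_*$ with respect to $\bL$.

In the second term, $\xi(\beta_n)-\xi(\beta_{n-k})$ is a sum over the $k$-element sets $J\subset[n]$ that contain one of the last $k$ indices. Apply \eqref{eq:thin}, and in the summand belonging to $J$ condition on the points with indices in $J$. These sets $J$ form a fraction at most $k^2/n$ of all $k$-element sets. Hence this part has discrepancy measure at most $(k^2/n)\bL\otimes\bL$, whose norm is $k^2\bL(\Y)/n$. Keeping only the term $\ell=1$ in \eqref{eq:gram}, with $u=v=1$, and using Jensen's inequality, we find
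\[
\rho_*\bL_\eta(\Y)\ge\bB_\eta(\Y^2)\ge k^2\bL_\eta(\Y)^2/n.
\]
The whole expansion therefore has norm at most $2\rho_*\le2^{k+1}p$, and (i) follows.

For locality, call special the points of $x$ and $z$ in the first term. In the second term, call special the points whose index lies in $J$ or among the last $k$ indices. In both cases there are at most $2k-1$ special points. The other points form a binomial process $\beta'$ of between $n-2k$ and $n$ points, independent of the special ones. As before, $\omega_t=\xi(\beta')+\chi_t$ outside an event of probability at most $4^kp$, with $\chi_t$ independent of $\beta'$. The expected number of tuples of $\beta_n$ in $\dom f$ that contain a given sample point, counted as sets, is $k\bL(\Y)/n\le p$. So $\dTV(\xi(\beta'),\xi(\beta_n))\le2kp$. The expansion is $(4^k+2k)p$-local, and (ii) follows as in the Poisson case.
\end{proof}

\section{Applications}\label{sec:appl}

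\subsection{Weighted sums of related indicators}
Let $I_1,\dots,I_n$ be indicators with means $q_i>0$. Following \cite{BHJ}, call them \emph{positively related} if, for each $i$, they can be coupled with a vector $(J_{ji})_j$ that has their conditional law given $I_i=1$, in such a way that $J_{ji}\ge I_j$ for all $j\ne i$. They are \emph{negatively related} if the inequalities are reversed. Increasing functions of independent variables are positively related.

\begin{corollary}
Let $I_1,\dots,I_n$ be positively or negatively related. Let $\rho$ be the spectral norm of the matrix with diagonal entries $q_i$ and off-diagonal entries $|\operatorname{Cov}(I_i,I_j)|/\sqrt{q_iq_j}$, and suppose that $\rho\le1$. If $Z_1,\dots,Z_n$ are independent Poisson variables with means $q_i$, then, for all $a_1,\dots,a_n\in\R^m$,
\[
\dK\Big(\sum_ia_iI_i,\sum_ia_iZ_i\Big)\le Cm^2\rho\log(e/\rho).
\]
\end{corollary}

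\begin{proof}
Take $\xi=\sum_jI_j\delta_j$ and $\xi^i=\sum_{j\ne i}J_{ji}\delta_j$. Then $\bB(\{(i,i)\})=q_i^2$, and $\bB(\{(i,j)\})=|\operatorname{Cov}(I_i,I_j)|$ for $j\ne i$. Hence $\|\bB\|_\bL=\rho$, and Theorem~\ref{thm:palm} applies.
\end{proof}

\subsection{Infinitely divisible approximation of U-statistics}
Let $h:\X^k\to\R^m$ be symmetric and measurable, with $k\ge2$ and $\bK^k(h\ne0)<\infty$. Let $S$ be the sum of $h$ over the $k$-element subsets of a Poisson or binomial process. Let $\Lambda$ be the intensity measure of the nonzero summands, and define $p$ by \eqref{eq:p} with $\dom f=\{h\ne0\}$. Theorem~\ref{thm:U}(ii), with $f=h$, gives the following.

\begin{corollary}\label{cor:U}
If $Z$ has law $\CP(\Lambda)$, then $\dK(S,Z)\le C_km^2p$.
\end{corollary}

Thus, along any sequence of such U-statistics with $p\to0$, and under any centring and scaling, $S$ converges in distribution if and only if $Z$ does. The limits agree, and the two rates in Kolmogorov distance differ by at most $C_km^2p$. The limit problem is thereby reduced to the classical one for infinitely divisible laws, without any assumption on moments or tails.

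\subsection{Random geometric graphs}
Join two points of a Poisson or binomial process on a separable metric Borel space if their distance is at most $\theta$. Assume that the expected number of edges is finite, and give the edges arbitrary symmetric measurable weights in $\R^m$. By Corollary~\ref{cor:U}, the total weight is within $Cm^2\sup_x\bK(B(x,\theta))$ of its compound Poisson approximation, where $B(x,\theta)$ is the closed ball. The error is thus of the order of the largest expected degree. The corresponding result in \cite[Section 7.2]{DST}, which is in total variation, requires the expected number of edges to converge.

As an example, take a Poisson process of intensity $t$ on the flat torus $\R^d/\mathbb Z^d$, and let $\theta<1/2$. The expected number of edges is $\lambda=\kappa_dt^2\theta^d/2$, where $\kappa_d$ is the volume of the unit ball. For $\alpha\in(0,2)$, let $S$ be the sum of $(\text{length})^{-d/\alpha}$ over all edges. With a unit-rate Poisson process $\Pi$ on $(0,\infty)$, put
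\[
b_\lambda=\int_1^\lambda v^{-1/\alpha}\,\dd v,\qquad Z_\lambda=\sum_{v\in\Pi,\ v\le\lambda}v^{-1/\alpha}-b_\lambda.
\]
As $\lambda\to\infty$, $Z_\lambda$ converges almost surely to an $\alpha$-stable random variable $Z$.

\begin{corollary}
There is a constant $C_\alpha$, depending only on $\alpha\in(0,2)$, such that for $\lambda\ge1$,
\[
\dK\big((\kappa_dt^2/2)^{-1/\alpha}S-b_\lambda,\ Z\big)\le C\kappa_dt\theta^d+C_\alpha\big(\lambda^{-1/\alpha}+\lambda^{1-2/\alpha}\big).
\]
\end{corollary}

\begin{proof}
The numbers $\kappa_dt^2(\text{length})^d/2$ of the edges have Lebesgue measure on $[0,\lambda]$ as their intensity measure. By Corollary~\ref{cor:U}, the normalized statistic is within $C\kappa_dt\theta^d$ of $Z_\lambda$.

The difference $Z-Z_\lambda$ is centred, is independent of $Z_\lambda$, and has variance $\lambda^{1-2/\alpha}/(2/\alpha-1)$. For $0<|u|\le\lambda^{1/\alpha}$,
\[
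|\E e^{iuZ_\lambda}|=\exp\Big(-|u|^\alpha\int_0^{\lambda/|u|^\alpha}(1-\cos v^{-1/\alpha})\,\dd v\Big)\le e^{-c_\alpha|u|^\alpha}
\]
with $c_\alpha>0$. In this range, the characteristic functions of $Z_\lambda$ and $Z$ therefore differ by at most $C_\alpha\lambda^{1-2/\alpha}u^2e^{-c_\alpha|u|^\alpha}$. Since $Z$ has a bounded density, Esseen's smoothing inequality with cut-off $\lambda^{1/\alpha}$ completes the proof.
\end{proof}

\subsection{Sharpness of the bounds}\label{sec:sharp}

\begin{example}
(i) For the sum of $n=\lceil1/p\rceil$ independent indicators with mean $p$, the probability of zero is $(1-p)^n$, against $e^{-np}$ for the Poisson law. The difference is of order $p$ as $p\to0$, so Theorem~\ref{thm:local} has the optimal order.

For Theorem~\ref{thm:U}(ii), take $n=\lceil p^{-2}\rceil$ disjoint cells of $\bK$-measure $p$, and count the pairs of Poisson points that lie in a common cell. The two probabilities of zero are $(e^{-p}(1+p))^n$ and $e^{-np^2/2}$. Again they differ by a quantity of order $p$.

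(ii) Let $\xi$ consist of $m$ independent indicators with mean $p$, at distinct sites. Then $\|\bB\|_\bL=p$ for the obvious coupling. The event that every site carries at most one point has probability one for $\xi$. For $\zeta$ it has probability $(e^{-p}(1+p))^m\le e^{-mp^2/6}$. Taking $p=m^{-1/2}$ shows that the factor $m^2$ cannot be replaced by $o(\sqrt m)$ in Theorem~\ref{thm:local}, nor by $m^a$ with $a<1/2$ in Theorem~\ref{thm:palm}.

Now fix $p$ and let $m\to\infty$. A single linear statistic with rationally independent weights determines the configuration. Hence no bound in terms of $p$ alone holds in total variation, even for one statistic.
\end{example}

\begin{example}
We show that the logarithm in Theorem~\ref{thm:palm} cannot be omitted. Let $\Y=[J]$ and $n_j=4^j$, and identify configurations with vectors of nonnegative integers. Write $\mathrm{Po}$ for the Poisson law. Put $P=\bigotimes_j\mathrm{Po}(n_j)$ and
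\[
\psi_j=\delta_{n_1}\otimes\dots\otimes\delta_{n_{j-1}}\otimes\big(\delta_{n_j-1}-2\delta_{n_j+1}+\delta_{n_j+3}\big)\otimes\mathrm{Po}(n_{j+1})\otimes\dots\otimes\mathrm{Po}(n_J).
\]
For a signed measure $\psi$ let $R_i\psi(\{k\})=(k_i+1)\psi(\{k+e_i\})/n_i$, where $e_i$ is the $i$th unit vector. Each integer within distance three of $n_j$ has $\mathrm{Po}(n_j)$-probability at least $2^{-j}/C$. So, for $\epsilon=2^{-AJ^2}$ with a large absolute constant $A$, all the measures $\epsilon|\psi_j|$ and $\epsilon|R_i\psi_j|$ are at most $P/(100J)$.

Each $\psi_j$ has total mass zero and vanishing first moments. Hence $P'=P+\epsilon\sum_j\psi_j$ is the law of a point process $\xi$ with $\bL(\{j\})=n_j$, and $\zeta$ has law $P$. The reduced Palm law at $i$ is $R_iP'$. Since $R_iP=P$, and $R_i\psi_j=\psi_j$ for $j<i$,
\[
R_iP'-P'=\epsilon\sum_{j\ge i}(R_i\psi_j-\psi_j).
\]
For $j\ge i$, both $\psi_j$ and $R_i\psi_j$ have total variation norm at most five. On every line parallel to $e_j$, each of them has mass zero and is carried by an interval of length four. Thus $R_iP'$ is obtained from $P'$ by moving, for each $j\ge i$, a mass of at most $5\epsilon$ by at most four steps in direction $e_j$. The bounds above ensure that this mass is available.

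This defines a Palm coupling with $\bB(\{(i,j)\})\le20\epsilon n_i\one(j\ge i)$. Dividing by $\sqrt{n_in_j}$ gives a matrix with entries at most $20\epsilon2^{i-j}\one(j\ge i)$. Therefore $\|\bB\|_\bL\le\rho:=40\epsilon$.

Finally, let $\varphi(j)=M^{-j}$. As $M\to\infty$, the indicator of $\{\sum_j(k_j-n_j)\varphi(j)<0\}$ converges pointwise to the indicator of the set of vectors that precede $(n_1,\dots,n_J)$ lexicographically. Every $\psi_j$ gives this set mass one. Hence
\[
\mathbf d_1(\xi,\zeta)\ge J\epsilon\ge C^{-1}\rho\sqrt{\log(1/\rho)}.
\]
\end{example}

\end{document}
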